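\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\by}{\mathbf y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\var}{var}

\title{Sharp error bounds for the large deviations\\ of a loss network with diminishing rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\sloppy

\begin{abstract}
The trajectorial large deviation principle for a multiclass loss network with $n$ nodes is strengthened to nonasymptotic bounds that hold uniformly up to the boundary of the state space. For $\epsilon$--neighbourhoods of arbitrary sets of trajectories, the error in the exponent is of order $1+1/(n\epsilon^2)$, and this order is optimal. Transition probabilities are determined to within polynomial factors. For almost all arrival rates, so are the invariant measure and the metastable transition times. A conjecture of Puhalskii on bistable networks is confirmed.
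\end{abstract}

\noindent MSC: 60F10, 60J27, 60K35

\noindent Key words: large deviations; rates of convergence; loss networks; metastability

\section{Introduction}

Consider the cellular network of Antunes et al.\ \cite{AFRT}. It consists of $n\ge2$ identical nodes with $\mathcal C$ units of capacity, which are shared by $K$ customer classes. Each node receives a Poisson stream of rate $\alpha_k$ of class $k$ customers, who need $A_k$ units apiece. Such a customer completes service at rate $\delta_k$ and, until then, relocates at rate $\gamma_k$ to a node picked uniformly among the others. A customer who finds too little free capacity, whether on entry or on relocation, is lost. All these parameters are assumed positive.

The possible populations of a node form the set $\Theta=\{\theta\in\Z_+^K:\sum_k\theta_kA_k\le\mathcal C\}$, of cardinality $d\ge2$. Let $\bS$ be the simplex of probability vectors on $\Theta$ and let $\bS_n=\bS\cap n^{-1}\Z^\Theta$. The empirical distribution $Y=Y^{(n)}$ of the node populations is a Markov process on $\bS_n$. Let $e_k$ and $f_\theta$ be the basis vectors of $\R^K$ and $\R^\Theta$, and put
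\[
\Theta_k^\pm=\{\theta\in\Theta:\theta\pm e_k\in\Theta\},\quad
m_k(y)=\sum_\theta\theta_ky_\theta,\quad
\rho_k(y)=\frac{\alpha_k+\gamma_km_k(y)}{\gamma_k+\delta_k}.
\]
By \cite{AFRT}, the fluid limit of $Y$ solves $\dot\by=V(\by)$, where
\begin{equation}\label{V}
V(y)=\sum_k(\gamma_k+\delta_k)\sum_{\theta\in\Theta_k^+}
\bigl(\rho_k(y)y_\theta-(\theta_k+1)y_{\theta+e_k}\bigr)(f_{\theta+e_k}-f_\theta),
\end{equation}
and it may have several stable equilibria.

Tibi \cite{Tibi} derived metastability on the assumption that the theory of Freidlin and Wentzell \cite{FW} extends to this model, whose jump rates vanish at the boundary of $\bS$. Puhalskii \cite{Puh} proved the trajectorial large deviation principle (LDP) and deduced logarithmic asymptotics for the invariant measure and for exit times. General LDPs with diminishing rates are due to Shwartz and Weiss \cite{SW}, Dupuis, Ramanan and Wu \cite{DRW}, Patterson and Renger \cite{PR}, and Agazzi et al.\ \cite{AAPR}. The paper \cite{DRW} also treats probabilities of single points and invariant measures. For the long time behaviour when one particle jumps at a time, see Borkar and Sundaresan \cite{BS} and Yasodharan and Sundaresan \cite{YS}. These results identify probabilities up to a factor $e^{o(n)}$.

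The purpose of this paper is to find the size of that factor. Theorem \ref{thm:path} replaces the interiors and closures in the LDP with $\epsilon$--neighbourhoods, for any $\epsilon$ down to the lattice scale. The factor becomes $\exp O(1+1/(n\epsilon^2))$, which is optimal in both the upper and the lower bound. In particular, it is bounded for $\epsilon=n^{-1/2}$, and the exact rate of convergence in the associated Laplace principle is $n^{-2/3}$. For transition probabilities the factor is $n^{O(1)}$ (Theorem \ref{thm:local}). Neither result needs further hypotheses.

For the invariant measure and for hitting times, the factor is shown to be $n^{O(1)}$ when the equilibria are nondegenerate, as they are for almost all arrival rates. In the remaining cases only $e^{O(\sqrt n)}$ is obtained, and no optimality is claimed for it. Exact prefactors, of the kind predicted for irreversible diffusions by Bouchet and Reygner \cite{BR}, are not identified.

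The closest quantitative results known to the author concern Gaussian noise. For the Wiener process, bounds shaped like those in Theorem \ref{thm:path} follow from the small ball estimate, the Cameron--Martin formula and the functional Santal\'o inequality, cf.\ Lehec \cite{Lehec}. The exponent $2/3$ is familiar from Strassen's law, see Talagrand \cite{Tal}. Chaintron and Daudin \cite{CD} and Cirant and Goffi \cite{CG} obtained a logarithmic error in the vanishing viscosity limit of convex Hamilton--Jacobi equations.

Several ideas used below come from elsewhere. Pushing a trajectory off the boundary by a convex combination is standard, cf.\ \cite{DRW}. The energy of a taut string around a random path was studied by Lifshits and Setterqvist \cite{LS}. Lemma \ref{le:round} adapts the randomised covers of Barron et al.\ \cite{BHLL}. The upper bound in Theorem \ref{thm:local} is a lattice version of passing from a bridge to its current velocity, see Chen, Georgiou and Pavon \cite{CGP}. The entropy of the marginals plays a related part in \cite{CD}.

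Section \ref{sec:path} contains the finite time estimates. Section \ref{sec:long} applies them to the invariant measure and to metastability, and ends with the bistable network of \cite{Puh}. The proof of the hitting time bounds is in the appendix.

\section{The trajectorial LDP with a sharp error}\label{sec:path}

The set $\cR$ of transition types is finite. A transition of type $r$ removes the node populations listed in $a_r\in\Z_+^\Theta$, creates those listed in $b_r$, and has a rate constant $\kappa_r>0$:
\[
\begin{array}{llll}
 &a_r&b_r&\kappa_r\\[2pt]
\text{arrival, }\theta\in\Theta_k^+&f_\theta&f_{\theta+e_k}&\alpha_k\\
\text{departure, }\theta\in\Theta_k^-&f_\theta&f_{\theta-e_k}&\delta_k\theta_k\\
\text{move, }\theta\in\Theta_k^-,\ \theta'\in\Theta_k^+&f_\theta+f_{\theta'}&f_{\theta-e_k}+f_{\theta'+e_k}&\gamma_k\theta_k\\
\text{move, }\theta\in\Theta_k^-,\ \theta'\notin\Theta_k^+&f_\theta+f_{\theta'}&f_{\theta-e_k}+f_{\theta'}&\gamma_k\theta_k
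\end{array}
\]
Arrivals and departures are called simple transitions. They connect any two elements of $\Theta$. Let $\zeta_r=b_r-a_r$, $\zeta w=\sum_rw_r\zeta_r$ and $\beta_r(y)=\kappa_r\prod_\theta y_\theta^{a_{r\theta}}$. Type $r$ occurs at rate $n\beta^{(n)}_r(Y)$, where $\beta_r^{(n)}=\beta_r$ for simple transitions and $\beta_r^{(n)}(y)=\kappa_ry_\theta(ny_{\theta'}-\ind_{\{\theta=\theta'\}})/(n-1)$ for moves. Let $Z_r(t)$ count the type $r$ transitions by time $t$, so that $Y=Y(0)+\zeta Z$. One has $V=\sum_r\beta_r\zeta_r$. The Hamiltonian and the Lagrangian of \cite{Puh} are
\[
H(y,\lambda)=\sum_r\beta_r(y)(e^{\lambda\cdot\zeta_r}-1),\qquad
L(y,z)=\sup_\lambda\bigl(\lambda\cdot z-H(y,\lambda)\bigr).
\]

For $\by$ in the Skorohod space $\mathbb D([0,T],\bS)$, let $I_x(\by)=\int_0^TL(\by,\dot\by)\,ds$ if $\by$ is absolutely continuous with $\by(0)=x$, and let $I_x(\by)=\infty$ otherwise. This quantity is called the cost of $\by$. Its level sets are compact \cite[Theorem 2.1]{Puh}. Let $\Phi_t(x,y)$ be the least cost of going from $x$ to $y$ in time $t$. The $\ell^1$--norm of a vector is denoted by $|\cdot|$, and $\|\cdot\|$ denotes the supremum over time of the largest modulus of an entry. For a set $W$ of trajectories, $I_x(W)=\inf_WI_x$, and $W^\epsilon$ consists of the $\by$ with $\|\by-\by'\|\le\epsilon$ for some $\by'\in W$. Positive constants $c,C$ may change from line to line. They depend only on the network parameters, and on $T$ and $M$ where these appear.

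\begin{theorem}\label{thm:path}
Let $T,M>0$. There exist $C$ and $c$ such that the following holds for all $n\ge2$ and $x\in\bS_n$.
\begin{enumerate}
\item If $\epsilon\ge C/n$ and $W$ is a Borel set, then
\[
P_x(Y\in W)\le\exp\Bigl(-n\bigl(I_x(W^\epsilon)\wedge M\bigr)+C\Bigl(1+\frac1{n\epsilon^2}\Bigr)\Bigr).
\]
\item If $\epsilon\ge C/n$ and $I_x(\by)\le M$, then
\[
P_x(\|Y-\by\|\le\epsilon)\ge\exp\Bigl(-nI_x(\by)-C\Bigl(1+\frac1{n\epsilon^2}\Bigr)\Bigr).
\]
\item If $1/n\le\epsilon\le c/\sqrt n$, then there is a Borel set $W$ with
\[
P_x(Y\notin W)\le e^{-c/(n\epsilon^2)}\quad\text{and}\quad nI_x(W^\epsilon)\ge c/(n\epsilon^2).
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:local}
For all $n\ge2$, $t>0$ and $x,y\in\bS_n$,
\[
\bigl|\ln P_x(Y(t)=y)+n\Phi_t(x,y)\bigr|\le C(\ln n+t+|\ln t|).
\]
\end{theorem}

\begin{remark}
The set in part 3 shows that the error in part 1 has the right order. It misses the $\epsilon$--neighbourhood of the fluid trajectory $\bar\by$ from $x$, whose cost is zero, so the error in part 2 has the right order too.
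\end{remark}

\begin{remark}
If $\varphi$ is Borel and $1$--Lipschitz for $\|\cdot\|$, then
\[
\Bigl|\frac1n\ln E_xe^{-n\varphi(Y)}+\inf(\varphi+I_x)\Bigr|\le Cn^{-2/3}.
\]
To see this, take $M=1$ and $\epsilon=Cn^{-2/3}$. Apply part 2 to a minimiser, and part 1 to the preimages of $n$ intervals of length $1/n$ that cover the range of $\varphi$. By part 3, the order $n^{-2/3}$ is attained for $\varphi=\|\cdot-\bar\by\|$.
\end{remark}

The proofs are organised as follows. Lemma \ref{le:lower} gives the lower bounds with an extra error $\ln n$. Lemma \ref{le:smooth} gives the upper bound for $\epsilon$ up to the order $n^{-2/3}$. For larger $\epsilon$, Lemma \ref{le:alt} supplies an alternative: either a displacement of size $\epsilon$ saves enough cost to absorb the errors already made, or a nearby trajectory comes from a bounded change of measure, for which the boundary does not matter. Throughout, $n$ is assumed large. Bounded values of $n$ are covered by increasing $C$.

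Let $\ell(q,b)=q\ln(q/b)-q+b$. This function is convex and positively homogeneous, and
\begin{align}
\ell(q,b)&\ge pq-(e^p-1)b&&\text{for }p\in\R,\label{young}\\
\ell(q,b')&\le\ell(q,b)+\eta q+|b'-b|&&\text{if }b'\ge e^{-\eta}b.\label{change}
\end{align}
A flux from $x$ is an absolutely continuous, entrywise nondecreasing function $w:[0,t]\to\R_+^{\cR}$ with $w(0)=0$ whose trajectory $\by=x+\zeta w$ stays in $\bS$. Its cost is
\[
\cA(w)=\int_0^t\sum_r\ell(\dot w_r,\beta_r(\by))\,ds.
\]
By convex duality, $L(y,z)=\min\{\sum_r\ell(q_r,\beta_r(y)):q\ge0,\ \zeta q=z\}$. Hence the cost of a trajectory is the least cost of a flux that produces it. By \eqref{young} with $p=1$,
\begin{equation}\label{mass}
|w(t)|\le\cA(w)+Ct.
\end{equation}
If $0\le\eta\le1/2$ and $x'\in\bS$, then $(1-\eta)w$ produces the trajectory $(1-\eta)\by+\eta x'$. By \eqref{change} and \eqref{mass}, it does so at a cost of at most
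\begin{equation}\label{mix}
\cA(w)+C\eta(t+\cA(w)).
\end{equation}
The uniform distribution on $\Theta$ is denoted by $\upsilon$.

\begin{lemma}\label{le:connect}
Let $\Delta=\ln n+t+|\ln t|$.
\begin{enumerate}
\item $\Phi_t(x,y)\le C\bigl(t+|x-y|(1+\ln^+(1/t))\bigr)$ for all $x,y\in\bS$.
\item If $|x-x'|+|y-y'|=O(1/n)$ and $|t'/t-1|\le1/n$, then $\Phi_{t'}(x',y')=\Phi_t(x,y)+O(\Delta/n)$.
\item Points $x,y\in\bS_n$ at distance $O(1/n)$ are joined by a bounded number of simple transitions, and $P_x(Y(t)=y)\ge c(t\wedge1)^Ce^{-Cnt}$.
\end{enumerate}
\end{lemma}

\begin{proof}
One can get from $x$ to $y$ in a bounded number of steps, each of which shifts an available mass $m\le|x-y|$ along one simple transition $r$. Perform such a step at constant speed in time $t_1$. At time $s$ the source holds at least $m(1-s/t_1)$, so the cost is at most
\[
Ct_1-\frac m{t_1}\int_0^{t_1}\ln(\kappa_r(t_1-s))\,ds\le Ct_1+m(C-\ln t_1).
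\]
This gives part 1, and in particular $\Phi_t\le C\Delta$. For part 2, change each endpoint in time $t/(4n)$ by part 1, and stretch the rest in time by a factor $1+O(1/n)$. In the cost, stretching amounts to multiplying the $\beta_r$ by that factor, so \eqref{change} and \eqref{mass} apply. Part 3 holds because an available simple transition has rate at least $\min_r\kappa_r$, while the total rate is at most $Cn$.
\end{proof}

\begin{lemma}\label{le:confine}
Let $m\in\Z_+$ and let $\phi:[0,m]\to[1,\infty)$ be $1$--Lipschitz with $\phi(0)=\phi(m)=1$. There is a counting process $\Pi$ on $[0,m]$, whose law has density at most $\exp(C\int_0^mdv/\phi(v))$ relative to the unit rate Poisson law, such that
\[
\Pi(m)=m,\qquad|\Pi(v)-v|\le C\sqrt{\phi(v)},\qquad E\Pi(v)=v,
\]
and, for bounded Borel $g$,
\begin{equation}\label{palm}
\Bigl|E\int_0^mg(v)(\Pi(v-)-v)\,d\Pi(v)\Bigr|\le C\int_0^m|g(v)|\,dv.
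\end{equation}
Here $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $v_0=0$, $l_i=\lceil\phi(v_{i-1})/4\rceil$ and $v_i=v_{i-1}+l_i$. Since $\phi(v)\le1+m-v$, one has $v_j=m$ for some $j$. On the block $[v_{i-1},v_i]$ one has $l_i\le\phi\le5l_i$, so $j\le5\int dv/\phi$. Let $D_0,\dots,D_j$ be independent, with $D_i$ uniform on the integers of modulus at most $\sqrt{\phi(v_i)}/10$. Thus $D_0=D_j=0$. Block $i$ is to contain $N_i=l_i+D_i-D_{i-1}$ points, and $|N_i-l_i|\le\sqrt{l_i}/2$. Each possible value of $(N_1,\dots,N_j)$ has probability at most $\prod_i10/\sqrt{l_i}$. Its Poisson probability is at least $\prod_ic/\sqrt{l_i}$.

Given the counts, the blocks are filled independently. For $N$ points in a block identified with $[0,l]$, let $R(v)$ be the number of points in $[0,v]$ minus $Nv/l$, and let
\[
\omega=\Bigl(1-\frac{\sup R-\inf R}{B\sqrt N}\Bigr)^+.
\]
For independent uniform points, $E\sup|R|\le C\sqrt N$, so $E\omega\ge1/2$ for an absolute constant $B$. Place the points with density $\omega/E\omega\le2$ relative to that law. The bounds on the density and on $|\Pi(v)-v|$ follow. The weight $\omega$ is invariant under rotations of the block, viewed as a circle. Hence each point is uniform and $E\Pi(v)=v$.

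To prove \eqref{palm}, write $\Pi(v)-v$ as $R$ plus the linear interpolation $D(v)$ of the $D_i$. The latter contributes $\int g(v)E[D(v)N_i/l_i]\,dv$ on block $i$. The expectation is bounded, because the $D_i$ are centred and $O(\sqrt{l_i})$. Given the counts, $R$ contributes
\[
\frac N{l\,E\omega}\int_0^lg(v)E'[\omega R(v-)]\,dv,
\]
where under $E'$ one point is at $v$ and the other $N-1$ are independent and uniform. Let $R'$ and $\omega'$ be computed from those $N-1$ points alone, keeping the denominator $B\sqrt N$. Then $|R-R'|\le1$, $|\omega-\omega'|\le1/(B\sqrt N)$ and $E'|R'(v)|\le\sqrt N$. By rotation invariance, $E'[\omega'R'(v)]=0$. Thus $|E'[\omega R(v-)]|\le1+1/B$.
\end{proof}

\begin{lemma}\label{le:lower}
Let $1\le h\le\sqrt n$, and let $w$ be a flux from $x$ on $[0,t]$ with trajectory $\by$ and cost $A<\infty$. There exist $x',y'\in\bS_n$, within $C/n$ of $x$ and $\by(t)$ respectively, such that
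\[
\ln P_{x'}\bigl(Y(t)=y',\ \|Y-\by\|\le Ch/n\bigr)\ge-nA-C\bigl(\ln n+(t+A)n/h^2\bigr).
\]
The constant does not depend on $t$.
\end{lemma}

\begin{proof}
Let $B$ be a large constant and $\eta=Bd/n$. Constants that depend on $B$ are written $C_B$. Choose $x'\in\bS_n$ with $|nx'_\theta-(1-\eta)nx_\theta-B|\le1$, and put
\[
m_r=\lfloor(1-\eta)nw_r(t)\rfloor,\quad u_r=\bigl((1-\eta)nw_r\bigr)\wedge m_r,\quad G=nx'+\zeta u,\quad y'=G(t)/n.
\]
For $B$ large,
\begin{equation}\label{reserve}
B/2\le G_\theta-(1-\eta)n\by_\theta\le2B,\qquad G_\theta\le n.
\end{equation}
Let $\Lambda=\sum_{r,\theta}a_{r\theta}\int_0^tdu_r/G_\theta$. Since $d\ln G_\theta=\sum_r(b_{r\theta}-a_{r\theta})\,du_r/G_\theta$,
\begin{equation}\label{length}
\sum_{r,\theta}(a_{r\theta}+b_{r\theta})\int_0^t\frac{du_r}{G_\theta}\le2\Lambda+d\ln n.
\end{equation}
The same bound holds for the total variation of each $\ln G_\theta$.

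For $v\in[0,m_r]$ let $\phi_{r\theta}(v)=\min_s(G_\theta(s)+|v-u_r(s)|)$ and
\[
\phi_r(v)=h^2\wedge(1+v)\wedge(1+m_r-v)\wedge\min_{\theta:\,\zeta_{r\theta}\ne0}\phi_{r\theta}(v).
\]
The set $\{\phi_{r\theta}<a\}$ lies in the $a$--neighbourhood of $u_r(\{G_\theta<a\})$. If $G_\theta$ takes the value $a$ exactly $N(a)$ times, the measure of this set is therefore at most $\int\ind_{\{G_\theta<a\}}du_r+2a(1+N(a))$. Integration against $a^{-2}da$ over $[1,n]$ gives
\[
\int_0^{m_r}\frac{dv}{\phi_{r\theta}}\le\frac{m_r}n+\int_0^t\frac{du_r}{G_\theta}+2\ln n+2\int_1^nN(a)\frac{da}a.
\]
The last integral is the total variation of $\ln G_\theta$. By \eqref{mass} and \eqref{length},
\begin{equation}\label{Xi}
\sum_r\int_0^{m_r}\frac{dv}{\phi_r}\le C\Xi,\qquad\text{where }\Xi=\Lambda+\ln n+(t+A)n/h^2.
\end{equation}

Take independent processes $\Pi_r$ from Lemma \ref{le:confine} for the functions $\phi_r$. Let $Q$ be the law of $Z=(\Pi_r\circ u_r)$, and let $X=nx'+\zeta Z$. Under $Q$,
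\[
X(t)=ny',\qquad EX=G,\qquad|X_\theta-G_\theta|\le C(h\wedge\sqrt{G_\theta}).
\]
So $Q$ is carried by the event in the statement. For $B$ large, $X_\theta-1\ge G_\theta/2$. Since $\ln(1+a)\ge a-a^2$ for $a\ge-1/2$,
\[
\ln\beta_r^{(n)}(X/n)\ge\ln\beta_r(G/n)+\sum_\theta a_{r\theta}\frac{X_\theta-G_\theta-C}{G_\theta}.
\]
Integrate the left limits against $dZ_r$ and take expectations. In $X-G=\sum_{r'}(Z_{r'}-u_{r'})\zeta_{r'}$, the terms with $r'\ne r$ contribute nothing, by independence. The term with $r'=r$ is bounded by \eqref{palm}. Hence
\[
\sum_rE_Q\int_0^t\ln\beta^{(n)}_r(X(s-)/n)\,dZ_r\ge\sum_r\int_0^t\ln\beta_r(G/n)\,du_r-C\Lambda.
\]
Also, $E_Q\beta_r^{(n)}(X/n)\le\beta_r(G/n)+C/n$, by Taylor's formula.

Let $P^0$ be the law of independent Poisson processes with intensities $\dot u_r$. By \eqref{Xi}, $Q\le e^{C\Xi}P^0$. The part of $P_{x'}$ that is absolutely continuous relative to $P^0$ has log--density
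\[
\sum_r\int_0^t\ln\frac{n\beta^{(n)}_r(X(s-)/n)}{\dot u_r}\,dZ_r-\sum_r\int_0^t\bigl(n\beta^{(n)}_r(X/n)-\dot u_r\bigr)ds.
\]
By Jensen's inequality under $Q$, the logarithm of the probability in the statement is at least
\begin{equation}\label{jensen}
-\sum_r\int_0^t\ell(\dot u_r,n\beta_r(G/n))\,ds-C_1\Xi,
\end{equation}
where $C_1$ does not depend on $B$.

It remains to cancel $\Lambda$. By \eqref{reserve}, $\ln\bigl(G_\theta/((1-\eta)n\by_\theta)\bigr)\ge B/(2G_\theta)$. So the sum in \eqref{jensen} is at most
\[
\sum_r\int_0^t\ell\bigl(\dot u_r,n\beta_r((1-\eta)\by)\bigr)ds-\frac B2\Lambda+C_Bt.
\]
By \eqref{young} with $p=-\ln n$, one has $\ell(0,b)\le\ell(q,b)+q\ln n+b/n$. Thus $\dot u_r$ may be replaced here with $(1-\eta)n\dot w_r$ at the price of $C(\ln n+t)$. By \eqref{change} and \eqref{mass}, the resulting sum is at most $nA+C_B(t+A)$. Taking $B\ge2C_1$ completes the proof.
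\end{proof}

For $p\in\R^N$, let $\var(p)=\sum_{k=1}^N|p_{k+1}-p_k|$, with $p_{N+1}=0$. Similarly, for a function on $[0,T]$, let $\var(p)$ be its total variation plus $|p(T)|$.

\begin{lemma}\label{le:round}
There are absolute constants $\Gamma$ and $C$ such that, for every $N\ge1$ and $h=2^j$, $j\in\Z_+$, some probability distribution $\pi$ on a countable subset of $\R^N$ has the following property. Let
\[
F(p)=\sum_{k=1}^N\bigl(\xi_kp_k-\tau_k(e^{p_k}-1)\bigr),\qquad\xi_k\in\R,\quad\tau_k\ge0.
\]
If $\sum_{k\in U}\tau_ke^{p_k}\le\#U+2\Gamma h$ for every interval $U$ of indices, then
\[
F(p)-\Gamma h\var(p)\le\ln\sum_{p'}\pi(p')e^{F(p')}+C(1+N/h^2).
\]
\end{lemma}

\begin{proof}
Pad all sequences with zeros to length $N_0h^2$, where $N_0=\lceil N/h^2\rceil$. For $0\le i\le2j$, the blocks of level $i$ are the $2^iN_0$ consecutive intervals of length $2^{-i}h^2$. For a block $U$ of level $0$, let $u_U$ be the average of $p$ over $U$. At higher levels, let $u_U$ be that average minus the average over the parent block. Then $p_k=\sum_{U\ni k}u_U$. The sequence $u^0$ of level $0$ coefficients satisfies $\var(u^0)\le\var(p)$. At each higher level, $\sum_U|u_U|\le\var(p)$.

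Let $s_i=2^{i/2}/(16h)$, so that $\sum_is_i\le1/4$. For arrays $u'$ with $u'_U\in s_i\Z$ at level $i$, put $p'_k=\sum_{U\ni k}u'_U$ and
\[
\chi(u')=\frac{\var(u'^{\,0})}{s_0}+\sum_{i\ge1}\frac i{s_i}\sum_{U\text{ of level }i}|u'_U|.
\]
Then
\[
\sum_{u'}e^{-\chi(u')}\le3^{N_0}\prod_{i\ge1}\Bigl(1+\frac2{e^i-1}\Bigr)^{2^iN_0}\le e^{CN_0}.
\]
Let $\pi$ be the image of the normalised weights $e^{-\chi}$ under $u'\mapsto p'$.

Round the $u_U$ independently and without bias to adjacent points of their grids. Then $E|u'_U|=|u_U|$, and the variance of $u'_U$ is at most $s_i^2\wedge s_i|u_U|$. Hence $E\chi(u')\le2N_0+C_1h\var(p)$, with $C_1$ absolute. Since $Ep'=p$ and $|p'_k-p_k|\le1$,
\begin{align*}
F(p)-EF(p')&\le\sum_k\tau_ke^{p_k}E(p'_k-p_k)^2\\
&\le N_0(h^2+2\Gamma h)s_0^2+\sum_{i\ge1}(2^{-i}h^2+2\Gamma h)s_i\var(p)\\
&\le(1+2\Gamma)N_0+(1+\Gamma/2)h\var(p).
\end{align*}
Finally, $\ln\sum\pi e^F\ge E[F(p')-\chi(u')]-CN_0$, because a maximum dominates a mean. Take $\Gamma=2C_1+2$.
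\end{proof}

\begin{lemma}\label{le:smooth}
Let $h=2^j\le n^{1/3}$. The process started at $x\in\bS_n$ can be realised together with a random variable $\cE$ such that $Ee^{\cE}\le1$ and, almost surely on $\{|Z(T)|\le Mn\}$, there is a flux $w$ from $x$ with
\begin{equation}\label{smooth}
\|w-Z/n\|\le Ch/n,\qquad n\cA(w)\le\cE+Cn/h^2.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Smoothing a Poisson process.} Let $\tau_k$ be the spacings of a unit rate Poisson process $\Pi$. Consider a group of $N$ consecutive indices, renumbered from $1$, and a width $h'$ that is a power of $2$. Minimise $\sum_k\ell(g_k,\tau_k)$ over $g\ge0$ subject to the partial sums of $g_k-1$ lying in $[-\Gamma h',\Gamma h']$. The minimiser is positive, as $\ell(\cdot,\tau_k)$ has slope $-\infty$ at zero. With $p_k=\ln(g_k/\tau_k)$, one has $\sum_kp_k(g'_k-g_k)\ge0$ for every real sequence $g'$ obeying the partial sum constraints. Choose $g'$ whose $k$th partial sum is $k+\Gamma h'\operatorname{sgn}(p_{k+1}-p_k)$. Summation by parts gives
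\[
\sum_k\ell(g_k,\tau_k)\le\sum_k\bigl(p_k-\tau_k(e^{p_k}-1)\bigr)-\Gamma h'\var(p).
\]
Lemma \ref{le:round} applies with $\xi_k=1$, and $Ee^{F(p')}=1$ for each fixed $p'$. Hence $E\exp\sum_k\ell(g_k,\tau_k)\le\exp C(1+N/h'^2)$.

Use successive groups of size $8^i$ and width $2^i$, for $0\le i<j$, and then one group of size $\lceil Mn\rceil+1$ and width $h$. Let $\tilde\Pi$ start at zero and increase linearly by $g_k$ over the $k$th spacing. On the interval covered by the groups,
\begin{equation}\label{string}
|\tilde\Pi-\Pi|\le C\bigl(h\wedge(1+\Pi)^{1/3}\bigr),\qquad E\exp\int\ell(\tilde\Pi',1)\,dv\le e^{Cn/h^2},
\end{equation}
where the independence of the groups and the inequality $h\le n/h^2$ are used.

Write $Z_r(s)=\Pi_r\bigl(n\int_0^s\beta_r^{(n)}(Y)\bigr)$ with independent Poisson processes $\Pi_r$, see \cite[Chapter 6]{EK}. Define $z_r$ by substituting $\tilde\Pi_r$ for $\Pi_r$. By \eqref{string}, there is $\cE$ with $Ee^\cE\le1$ such that, on $\{|Z(T)|\le Mn\}$,
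\[
\int_0^T\sum_r\ell(\dot z_r,n\beta_r^{(n)}(Y))\,ds\le\cE+Cn/h^2.
\]
Let $\eta=Bh/n$, with $B$ a large constant, and $\tilde w=(1-\eta)z/n$. By \eqref{change},
\begin{equation}\label{frozen}
\int_0^T\sum_r\ell\bigl(\dot{\tilde w}_r,\beta_r((1-\eta)Y)\bigr)ds\le\cE/n+C/h^2.
\end{equation}

\emph{Passing to a flux.} The function $\sigma=|\tilde w|$ is piecewise linear and strictly increasing. For any rates $b_r(s)$,
\begin{equation}\label{split}
\sum_r\ell(\dot{\tilde w}_r,b_r)=\sum_r\dot{\tilde w}_r\ln\frac{\dot{\tilde w}_r}{\dot\sigma b_r}+(\dot\sigma\ln\dot\sigma-\dot\sigma)+\sum_rb_r.
\end{equation}
The integral of the first term is invariant under reparametrisation. Let $\hat w=\tilde w\circ\sigma^{-1}$ and $X=Y\circ\sigma^{-1}$ on $[0,\sigma(T)]$, and let $\hat w=0$ and $X=x$ on $[-1/n,0]$. Put
\[
\psi(v)=1\wedge\frac{(1+nv)^{1/3}}h.
\]
By \eqref{string}, $|z-Z|\le C_1h\psi(\sigma)$, with $C_1$ independent of $B$. Choose $q\in\R_+^\cR$, supported by the simple transitions, with $\zeta q=\upsilon-x$ and $1\le|q|\le C$. Let $w^*=\hat w+\eta\psi q$ and $X^*=x+\zeta w^*$. Then
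\[
X^*=\bigl((1-\eta)x+\zeta\hat w\bigr)+\eta\bigl((1-\psi)x+\psi\upsilon\bigr).
\]
For $B$ large it follows that
\[
X^*\ge(1-\eta)X+\eta\psi\upsilon/2,\qquad|w^{*\prime}|\ge1.
\]
The second inequality holds because $|\hat w'|=1$ for $v>0$ and $\eta\psi'\ge B/3$ for $v<0$. The $\beta_r$ are increasing and superadditive, so the log--sum inequality gives
\begin{equation}\label{geom}
\sum_rw_r^{*\prime}\ln\frac{w_r^{*\prime}}{|w^{*\prime}|\beta_r(X^*)}\le\sum_r\hat w'_r\ln\frac{\hat w'_r}{\beta_r((1-\eta)X)}+C\eta\psi'\ln^+\frac{C\psi'}\psi.
\end{equation}
While $\psi<1$, one has $\psi'/\psi=n/(3h^3\psi^3)$. So the last term integrates to at most $C\eta(1+\ln(n/h^3))\le C/h^2$.

Define $\tau(s)$ by $|w^*(\tau(s))|=\sigma(s)$, and let $w=w^*\circ\tau$. This is a flux from $x$. One has $\tau\le\sigma$ and $|w^*(\sigma)-w^*(\tau)|\le C\eta$, whence $\|w-Z/n\|\le C\eta$. Compare the decomposition \eqref{split} of $\cA(w)$ with that of the integral in \eqref{frozen}. The middle terms coincide, as $|w|=\sigma$. The last terms differ by $O(\eta)$. The first term for $w$ is the integral of the left side of \eqref{geom} over $[-1/n,\tau(T)]$. That side is at least $-C|w^{*\prime}|$, so extending the integral to $\sigma(T)$ decreases it by at most $C\eta$. Since $\eta\le B/h^2$, \eqref{frozen} and \eqref{geom} yield \eqref{smooth}.
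\end{proof}

For nondecreasing right continuous $\omega$ with $\omega(0)=0$ and $x+\zeta\omega\in\bS$, let
\[
\cL(p,\omega)=\int_0^Tp\cdot d\omega-\int_0^T\sum_r(e^{p_r}-1)\beta_r(x+\zeta\omega)\,ds.
\]

\begin{lemma}\label{le:alt}
There is $c_0>0$ with the following property. Given $\epsilon>0$ and a flux $w^0$ from $x$ of finite cost on $[0,T]$, there is a flux $w$ from $x$ with $\|w-w^0\|\le2\epsilon$ for which one of the following holds.
\begin{itemize}
\item[(a)] $\cA(w)\le\cA(w^0)-c_0\epsilon$.
\item[(b)] $\dot w_r=e^{p_r}\beta_r(x+\zeta w)$ with $\|p\|\le1$, and there is an $\R^\cR$--valued measure $\mu$ on $[0,T]$, of total variation $|\mu|\le1$, such that
\begin{gather}
\var(p)\le C|\mu|,\qquad\int(w^0-w)\cdot d\mu\ge\epsilon|\mu|,\label{slack}\\
\Bigl|\cL(p,\omega)-\cA(w)-\int(\omega-w)\cdot d\mu\Bigr|\le C\|\omega-w\|^2\quad\text{for all }\omega.\label{expand}
\end{gather}
\end{itemize}
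\end{lemma}

\begin{proof}
Call $q$ a control for $w$ if $\dot w_r=q_r\beta_r(\by)$, where $\by=x+\zeta w$. If $q$ is bounded away from $0$ and $\infty$, then the simple transitions make $\by(s)$ entrywise positive for $s>0$.

There is a flux $w^1$ from $x$ with such a control that satisfies $\|w^1-w^0\|\le\epsilon$ and $\cA(w^1)\le\cA(w^0)+c_0\epsilon$. Indeed, given a small $\eta$, follow the fluid limit for so short a time that it arrives at $(1-\eta)x+\eta x'$ with $x'$ positive. Continue with the increments of $(1-\eta)w^0$, delayed accordingly, and use \eqref{mix}. This second part stays away from the boundary. Truncating its derivatives from above and below therefore changes the flux and its cost arbitrarily little.

Fix $B\ge e$ such that the control of $w^1$ has entries in $[1/B,B]$. Over all such controls with $\|w-w^0\|\le2\epsilon$, minimise
\[
\cA(w)+\mathcal P(w),\qquad\mathcal P(w)=2c_0\bigl(\|w-w^0\|\vee\epsilon\bigr).
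\]
A minimiser exists, by weak compactness of the controls and convexity of $\ell(\cdot,1)$. If $\|w-w^0\|=2\epsilon$, comparison with $w^1$ gives (a).

Otherwise, the directional derivative towards every other control is nonnegative. The subdifferential of $\mathcal P$ at $w$ is convex and weak$^*$ compact. By the minimax theorem it contains a measure $-\mu$ such that $q$ satisfies the first order condition for minimising $\cA(w)-\int w\cdot d\mu$. The form of $\mathcal P$ gives $|\mu|\le2c_0$ and the second inequality in \eqref{slack}. Define the adjoint variables by
\[
p_r(s)=\lambda(s)\cdot\zeta_r+\mu_r([s,T]),\qquad
\dot\lambda=-\sum_r\bigl(q_rp_r-\ell(q_r,1)\bigr)\nabla\beta_r(\by),\qquad\lambda(T)=0.
\]
The derivative of $\cA(w)-\int w\cdot d\mu$ with respect to $q_r(s)$ is $\beta_r(\by)(\ln q_r-p_r)$. Hence $\ln q_r$ is a.e.\ the projection of $p_r$ onto $[-\ln B,\ln B]$. Going backwards from $T$, as long as all $|p_r|\le1$, one has
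\begin{equation}\label{adjoint}
q_r=e^{p_r},\qquad\dot\lambda=-\sum_r(e^{p_r}-1)\nabla\beta_r(\by),
\end{equation}
so $|\dot\lambda|\le C(|\lambda|+|\mu|)$. By Gronwall's inequality, if $c_0$ is small in terms of $T$ and the network parameters, this persists on all of $[0,T]$, and $\var(p)\le C|\mu|$.

Finally, $\cL(p,w)=\cA(w)$. With $D=\omega-w$, Taylor's formula and \eqref{adjoint} give
\[
\cL(p,\omega)-\cL(p,w)=\int p\cdot dD+\int\dot\lambda\cdot\zeta D\,ds+O(\|D\|^2).
\]
After an integration by parts, the two integrals add up to $\int D\cdot d\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:path}]
For parts 1 and 2 it suffices to obtain, for each power of two $h\le\sqrt n$, the bounds with radius $Ch/n$ and error $Cn/h^2$. For bounded nonrandom $p$, let
\[
\cM(p)=\exp\Bigl(\int_0^Tp\cdot dZ-n\int_0^T\sum_r(e^{p_r}-1)\beta_r^{(n)}(Y)\,ds\Bigr).
\]
Then $E_x\cM(p)=1$. If $\|p\|\le1$, then $\ln\cM(p)=n\cL(p,Z/n)+O(1)$.

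\emph{Part 1.} The total rate is at most $Cn$, so there is $M'$ with $P_x(|Z(T)|>M'n)\le e^{-nM}$. Suppose that the conclusion of Lemma \ref{le:smooth} holds for $h$ and $M'$. If $Y\in W$ and $|Z(T)|\le M'n$, then $\cE\ge nI_x(W^{Ch/n})-Cn/h^2$, and Markov's inequality gives the claim. It is thus enough to extend Lemma \ref{le:smooth} to $n^{1/3}<h\le\sqrt n$.

That lemma, with the largest admissible width, provides $\cE$ and $w^0$ such that
\[
\|w^0-Z/n\|\le C_1h/n,\qquad n\cA(w^0)\le\cE+C_1h.
\]
Apply Lemma \ref{le:alt} with $\epsilon=Bh/n$, where $B\ge2C_1\vee C_1/c_0$. In case (a), $n\cA(w)\le\cE$. In case (b), \eqref{slack}, \eqref{expand} and $h^2\le n$ give
\[
n\cA(w)\le\ln\cM(p)-Bh|\mu|/2+C_B.
\]
Divide $[0,T]$ into $N=O(n)$ equal cells, so short that $n\int\beta_r^{(n)}(Y)\,ds\le1/e$ over each. Replace $p_r$ on each cell with its supremum there. This does not increase $\var(p_r)$, and it decreases $\ln\cM(p)$ by at most $C$. Now apply Lemma \ref{le:round} for each $r$, with $\xi_k$ and $\tau_k$ the increments of $Z_r$ and of its compensator over the cells. With $\pi$ denoting the product distribution,
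\[
\ln\cM(p)\le\cE'+C\Gamma h|\mu|+Cn/h^2,\qquad\cE'=\ln\sum_{p'}\pi(p')\cM(p').
\]
Here $Ee^{\cE'}=1$ and $C$ does not depend on $B$. Take $B\ge2C\Gamma$. In both cases, \eqref{smooth} holds with $\ln((e^\cE+e^{\cE'})/2)$ in place of $\cE$.

\emph{Part 2.} By uniformisation, $Y$ is a discrete time chain run by an independent Poisson clock of rate $Cn$. Let $x'$ be as in Lemma \ref{le:lower}. The chain goes from $x$ to $x'$ in a fixed number $k\le C$ of steps with probability at least $(c/n)^k$. On that event, the chain shifted by $k$ steps and run by the same clock is a copy of $Y$ started at $x'$, and it stays within $C/n$ of $Y$. Therefore, for each flux $w$ from $x$ with $\cA(w)\le M$,
\begin{equation}\label{crude}
\ln P_x(\|Y-x-\zeta w\|\le Ch/n)\ge-n\cA(w)-C(n/h^2+\ln n).
\end{equation}
This settles the case $h\le n^{1/3}$.

For larger $h$, let $w^0$ produce $\by$ at cost $I_x(\by)$, and apply Lemma \ref{le:alt} with $\epsilon=Bh/n$. In case (a), use \eqref{crude} for $w$: the saving $c_0Bh$ absorbs $C\ln n$. In case (b), \eqref{young}, \eqref{slack} and \eqref{expand} give
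\[
n\cA(w^0)\ge n\cL(p,w^0)\ge n\cA(w)+Bh|\mu|-C_B.
\]
Under the measure $\cM(p)\,dP_x$, one may write $Z_r(s)=\Pi_r\bigl(n\int_0^se^{p_r}\beta_r^{(n)}(Y)\bigr)$. Consider the event that $|\Pi_r(v)-v|\le h$ for all $r$ and $v\le Cn$. It has probability at least $e^{-Cn/h^2}$. Indeed, by Donsker's theorem, over a time $h^2$ the centred process goes from anywhere in $[-h/2,h/2]$ back to that interval without leaving $[-h,h]$ with probability at least $c$. On this event, Gronwall's inequality gives $\|Z/n-w\|\le C_2h/n$, with $C_2$ independent of $B$. By \eqref{expand}, if $B\ge C_2$, then
\[
\ln\cM(p)\le n\cA(w)+C_2h|\mu|+C\le n\cA(w^0)+C_B.
\]
Changing the measure back proves part 2.

\emph{Part 3.} Let $\lambda_\theta=\theta_1+\dots+\theta_K$ and $N=\lfloor c'/(n\epsilon^2)\rfloor$, where $c'\le1$ is small. If $c^2\le c'$, then $1\le N\le n$. Divide $[0,T]$ into $N$ equal cells. Let $\Sigma(\by)$ be the sum of the moduli of the increments of $\lambda\cdot(\by(s)-\int_0^sV(\by))$ over them.

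For $Y$, each increment is a martingale increment plus $O(1/(nN))$. The martingale has jumps $\pm1/n$ at a total rate between $cn$ and $Cn$, since every node admits a simple transition. Given the past, its increment has second moment at least $c/(nN)$ and fourth moment at most $C/(nN)^2$. The Paley--Zygmund inequality and the binomial tail bound show that, for some $c_1>0$ independent of $c'$, the set $W=\{\Sigma\ge c_1\sqrt{N/n}\}$ satisfies $P_x(Y\notin W)\le e^{-c_1N}$.

The function $\Sigma$ is $CN$--Lipschitz and $N\epsilon\le\sqrt{c'N/n}$. So $\Sigma\ge(c_1/2)\sqrt{N/n}$ on $W^\epsilon$ if $c'$ is small. Testing $L$ with $\pm a\lambda$ gives $I_x\ge a\Sigma-Ca^2$ for $0\le a\le1$. Hence $nI_x(W^\epsilon)\ge cN$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $\Delta=\ln n+t+|\ln t|$, so that $\Phi_t\le C\Delta$. For the lower bound, reserve time $(t\wedge1)/(2n)$ at each end of $[0,t]$. On the middle interval, apply Lemma \ref{le:lower} with $h=\sqrt n$ to an optimal flux from $x$ to $y$. Parts 2 and 3 of Lemma \ref{le:connect} then give the claim.

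For the upper bound, a Poisson tail estimate gives $P_x(|Z(t)|>Cn\Delta)\le e^{-n\Phi_t(x,y)}$. There are $e^{O(\Delta)}$ remaining values of $Z(t)$. So it suffices to bound $P=P_x(Z(t)=m)>0$ when $|m|\le Cn\Delta$ and $x+\zeta m/n=y$.

Let $\mathbf e_r$ be the basis vectors of $\R^\cR$ and $\lambda_r(z)=n\beta_r^{(n)}(x+\zeta z/n)$. Let $\varphi_s(z)$ be the probability of going from $Z(s)=z$ to $Z(t)=m$. The bridge has marginals and flows
\begin{align*}
\varrho_s(z)&=P_x(Z(s)=z)\varphi_s(z)/P,\\
j_{r,s}(z)&=P_x(Z(s)=z)\lambda_r(z)\varphi_s(z+\mathbf e_r)/P.
\end{align*}
They are analytic in $s$. For $0<s<t$ the support $\mathcal Z$ of $\varrho_s$ is finite and does not depend on $s$, and $j_r(z)=0$ unless $z,z+\mathbf e_r\in\mathcal Z$. Also, $\dot\varrho(z)=\sum_r(j_r(z-\mathbf e_r)-j_r(z))$. Differentiating $\sum_z\varrho\ln\varphi$ and $\sum_z\varrho\ln\varrho$ gives
\begin{equation}\label{bridge}
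\int_0^t\sum_{r,z}\ell(j_r,\varrho\lambda_r)\,ds=-\ln P,\qquad
\int_0^t\sum_{r,z}j_r(z)\ln\frac{\varrho(z+\mathbf e_r)}{\varrho(z)}\,ds=0.
\end{equation}
The second identity uses that $\varrho_0$ and $\varrho_t$ are point masses.

For $\xi$ in the cube $z+[0,1)^\cR$, put
\[
\tilde\varrho(\xi)=\varrho(z),\qquad
\tilde\jmath_r(\xi)=(1-\xi_r+z_r)\,j_r(z-\mathbf e_r)+(\xi_r-z_r)\,j_r(z).
\]
Then $\partial_s\tilde\varrho+\operatorname{div}\tilde\jmath=0$ in the sense of distributions, and $\int\tilde\jmath_r=\sum_zj_r$. By convexity and by direct integration, respectively,
\begin{equation}\label{interp}
\int\tilde\jmath_r\ln\tilde\jmath_r\le\sum_zj_r\ln j_r,\qquad
\int\tilde\jmath_r\ln\tilde\varrho=\sum_zj_r(z)\frac{\ln\varrho(z)+\ln\varrho(z+\mathbf e_r)}2.
\end{equation}
Let $\eta=B/n$, $X(\xi)=(1-\eta)(x+\zeta\xi/n)+\eta\upsilon$ and $\tilde\lambda_r=n\beta_r(X)/(1-\eta)$. Take the constant $B$ large. If $z\in\mathcal Z$ and $\xi$ lies in the closed cube at $z$ or at $z+\mathbf e_r$, then $X(\xi)\ge(1-\eta)(x+\zeta z/n)$. Consequently,
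\[
X(\xi)\in\bS,\qquad\tilde\lambda_r(\xi)\ge e^{-C/n}\lambda_r(z),\qquad|\tilde\lambda_r(\xi)-\lambda_r(z)|\le C.
\]
With $v=\tilde\jmath/\tilde\varrho$, these bounds, \eqref{bridge} and \eqref{interp} yield
\begin{equation}\label{meancost}
\int_0^t\!\!\int\sum_r\ell(v_r,\tilde\lambda_r)\,\tilde\varrho\,d\xi\,ds\le-\ln P+C(|m|/n+t).
\end{equation}

The superposition principle \cite[Theorem 8.2.1]{AGS} states the following. If a weakly continuous family of probability measures solves the continuity equation with a Borel velocity $v$, and $|v|^q$ is integrable over space and time against these measures for some $q>1$, then they are the marginals of a random absolutely continuous solution of $\dot\xi=v_s(\xi)$. The integrability holds here for $q$ near $1$, because $\tilde\jmath$ is bounded and $\varrho_s(z)$ vanishes to at most a finite order at $s=0$ and $s=t$.

Hence some nondecreasing curve $\xi$ runs from the cube at $0$ to the cube at $m$, within the closed cubes at the points of $\mathcal Z$, and has $\int\sum_r\ell(\dot\xi_r,\tilde\lambda_r(\xi))\,ds$ at most the right side of \eqref{meancost}. The flux $(1-\eta)(\xi-\xi(0))/n$ produces the trajectory $X(\xi)$ at $(1-\eta)/n$ times that cost. Its endpoints are within $C/n$ of $x$ and $y$. By Lemma \ref{le:connect}, $n\Phi_t(x,y)\le-\ln P+C\Delta$.
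\end{proof}

\section{Error bounds for the invariant measure. Metastability}\label{sec:long}

For $\rho\in(0,\infty)^K$, let $\nu(\rho)$ be the Erlang distribution on $\Theta$, with weights proportional to $\prod_k\rho_k^{\theta_k}/\theta_k!$. By \eqref{V}, $V(y)=yQ(\rho(y))$, where $Q(\rho)$ is an irreducible generator with stationary distribution $\nu(\rho)$. So, as in \cite{AFRT}, the equilibria are the $\nu(\rho)$ with $\Psi(\rho)=\alpha$, where
\[
\Psi_k(\rho)=(\gamma_k+\delta_k)\rho_k-\gamma_km_k(\nu(\rho)).
\]
Call the network regular if $\alpha=(\alpha_k)$ is a regular value of $\Psi$. By Sard's theorem this holds for almost all $\alpha$, whatever the other parameters are. Let
\[
\Delta_n=\ln n\ \text{ if the network is regular},\qquad\Delta_n=\sqrt n\ \text{ otherwise}.
\]

The equilibria form a compact semialgebraic subset of the interior of $\bS$, which has finitely many connected components. (They are stated to be isolated in \cite{Tibi} and assumed to be finite in number in \cite{Puh}. Neither is needed here.) Choose points $\nu_1,\dots,\nu_l$, one in each component, and let $\nu_i^{(n)}$ be a point of $\bS_n$ nearest to $\nu_i$.

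Let $\Phi=\inf_{t>0}\Phi_t$. This function satisfies the triangle inequality. By Lemma \ref{le:connect}, it is bounded and continuous, and it is $O(n^{-1}\ln n)$ for points at distance $O(1/n)$. Give the edge $i\to j$ the weight $\Phi(\nu_i,\nu_j)$, and let $J_i$ be the least weight of a spanning tree directed towards $i$. As in \cite{FW,Puh}, put
\[
J(y)=\min_i\bigl(J_i+\Phi(\nu_i,y)\bigr)-\min_iJ_i.
\]

\begin{theorem}\label{thm:inv}
The invariant measure $\mu^{(n)}$ of $Y^{(n)}$ satisfies
\[
\max_{y\in\bS_n}\bigl|\ln\mu^{(n)}(y)+nJ(y)\bigr|\le C\Delta_n.
\]
\end{theorem}

Three lemmas precede the proof. The first uses the Lyapunov function of Antunes et al.\ \cite{AFRT}, which Tibi \cite{Tibi} related to the quasipotential of a modified process:
\[
g(y)=\sum_\theta y_\theta\ln\Bigl(y_\theta\prod_k\theta_k!\Bigr)-\sum_k\frac{\gamma_k+\delta_k}{\gamma_k}\,\rho_k(y)\bigl(\ln\rho_k(y)-1\bigr).
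\]

\begin{lemma}\label{le:lyap}
The cost of a trajectory $\by$ on $[0,t]$ is at least
\[
\tfrac12\bigl(g(\by(t))-g(\by(0))\bigr)+c\int_0^t|V(\by)|^2ds.
\]
\end{lemma}

\begin{proof}
By \eqref{mix}, it suffices to consider trajectories in the interior of $\bS$. For $\lambda=\nabla g(y)$ one has $e^{\lambda_{\theta+e_k}-\lambda_\theta}=(\theta_k+1)y_{\theta+e_k}/(\rho_ky_\theta)$. Let $s_k=\sum_{\theta\in\Theta_k^+}y_\theta$. In $H(y,\lambda)$ the successful moves contribute zero, and the other transitions give
\begin{align*}
H(y,\lambda)&=\sum_k\Bigl(\alpha_k\Bigl(\frac{m_k}{\rho_k}-s_k\Bigr)+\bigl(\delta_k+\gamma_k(1-s_k)\bigr)(\rho_ks_k-m_k)\Bigr)\\
&=-\sum_k\frac{\gamma_k}{\rho_k}(m_k-\rho_ks_k)^2\le0.
\end{align*}
Next, $2H(y,\lambda/2)=H(y,\lambda)-\sum_r\beta_r(y)(e^{\lambda\cdot\zeta_r/2}-1)^2$. The arrivals alone contribute
\[
\sum_k\frac{\alpha_k}{\rho_k}\sum_{\theta\in\Theta_k^+}\Bigl(\sqrt{(\theta_k+1)y_{\theta+e_k}}-\sqrt{\rho_ky_\theta}\Bigr)^2
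\]
to the last sum, and this is at least $c|V(y)|^2$ by \eqref{V}. Thus $L(y,z)\ge\nabla g(y)\cdot z/2+c|V(y)|^2$.
\end{proof}

In the regular case, the next lemma parallels the exponential convergence of the Lax--Oleinik semigroup proved by Iturriaga and S\'anchez-Morgado \cite{IS}.

\begin{lemma}\label{le:time}
For every $x$ there is $i$ with $\Phi(x,\nu_i)=0$. There is a constant $B$ such that, with $t_n=B\Delta_n\ge2$, for all $x,y\in\bS$,
\begin{gather}
\inf_{1/n\le t\le t_n}\Phi_t(x,y)\le\Phi(x,y)+t_n/n,\label{short}\\
\Bigl|\Phi_t(x,y)-\min_i\bigl(\Phi(x,\nu_i)+\Phi(\nu_i,y)\bigr)\Bigr|\le t_n/n\quad\text{for }t\ge t_n.\label{long}
\end{gather}
\end{lemma}

\begin{proof}
Let $\Omega_\delta$ be the set where the Euclidean norm of $V$ is at most $\delta$. For $\delta\le\delta_0$, with $\delta_0$ small, it lies in a fixed compact convex subset of the interior of $\bS$. On that subset, any velocity $z$ with $\sum_\theta z_\theta=0$ is produced by adding $O(|z-V(y)|)$ to the rates of the simple transitions, so
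\begin{equation}\label{quad}
L(y,z)\le C|z-V(y)|^2.
\end{equation}
Let $\vartheta(\delta)=1$ in the regular case and $\vartheta(\delta)=1/\delta$ otherwise. It is shown first that $\Omega_\delta$ is a union of compact sets $\Omega^1_\delta,\dots,\Omega_\delta^l$ such that
\begin{equation}\label{link}
\Phi_{\vartheta(\delta)}(y,\nu_i)+\Phi_{\vartheta(\delta)}(\nu_i,y)\le C\delta^2\vartheta(\delta)\quad\text{for }y\in\Omega^i_\delta.
\end{equation}

Suppose the network is regular. The generators $Q(\rho(y))$ are irreducible and range over a compact set, so $|y-\nu(\rho(y))|\le C|V(y)|$. Hence $|\Psi(\rho(y))-\alpha|\le C|V(y)|$. By the inverse function theorem and compactness, the equilibria are isolated and $y$ is within $C|V(y)|$ of one of them. Straight segments and \eqref{quad} give \eqref{link}.

In general, the squared Euclidean norm of $V$ is a polynomial, so it has finitely many critical values on the hyperplane containing $\bS$. For $\delta_0$ small, its minimum over any component of $\Omega_\delta$ is therefore zero, and the component contains some $\nu_i$. Let $\Omega_\delta^i$ be the component containing $\nu_i$. Two points in one component of a semialgebraic subset of the unit ball can be joined within that set by a curve whose length is bounded in terms of the dimension and of the number and degrees of the defining polynomials \cite[Chapter 4]{YC}. Traversing such a curve at constant speed in time $1/\delta$ gives \eqref{link}.

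Now let $\by$ be optimal for $\Phi_t(x,y)$, where $t\ge1$. Its cost is at most $C$, since one may go to $\nu_1$ and wait there. By Lemma \ref{le:lyap}, it spends time at most $C$ outside $\Omega_{\delta_0}$. Consider its piece between the first and the last visits to $\Omega^i_\delta$. If the piece lasts longer than $2\vartheta(\delta)$, then optimality and \eqref{link} bound its cost by $C\delta^2\vartheta(\delta)$. Close it into a loop through $\nu_i$ and apply Lemma \ref{le:lyap}. This gives $\int|V(\by)|^2ds\le C\delta^2\vartheta(\delta)$ over the piece. Whether or not the pieces are long, it follows that $\by$ spends time at most $C\vartheta(\delta)$ in $\Omega_\delta\setminus\Omega_{\delta/2}$.

Fix $\delta=2^{-j}\delta_0$ of order $n^{-1/2}$. Summing over the scales shows that $\by$ spends time at most $C\Delta_n$ outside $\Omega_\delta$. Also, $\vartheta(\delta)\le C\Delta_n$ and $\delta^2\vartheta(\delta)\le C\Delta_n/n$. Modify $\by$ as follows. On first entering $\Omega_\delta$, say in $\Omega_\delta^i$, go through $\nu_i$, as in \eqref{link}, to the point of the last visit to $\Omega^i_\delta$. Repeat with the remaining indices. After at most $l$ modifications, the duration is at most $C\Delta_n$ and the cost has grown by at most $C\Delta_n/n$. If $t>C\Delta_n$, the new trajectory visits some $\nu_i$.

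This proves the lower bound on $\Phi_t$ in \eqref{long}. It proves \eqref{short} too, since trajectories of duration less than $1$ need no shortening, and a pause of length $1/n$ costs $O(1/n)$. For the upper bound in \eqref{long}, join shortened trajectories from $x$ to $\nu_i$ and from $\nu_i$ to $y$ by a pause at $\nu_i$, and increase $B$. Finally, by Lemma \ref{le:lyap} the fluid trajectory from $x$ enters every $\Omega_\delta$, so \eqref{link} gives the first assertion.
\end{proof}

By Theorem \ref{thm:local} and \eqref{long}, uniformly over $x,y\in\bS_n$ and $t_n\le t\le2t_n$,
\begin{equation}\label{kernel}
P_x(Y(t)=y)=\exp\Bigl(-n\min_i\bigl(\Phi(x,\nu_i)+\Phi(\nu_i,y)\bigr)+O(\Delta_n)\Bigr).
\end{equation}
The next lemma shows that this error does not accumulate over long times. Let $\tau_y$ be the hitting time of $y$.

\begin{lemma}\label{le:hit}
For $x,y\in\bS_n$ and $t\ge t_n$,
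\[
e^{-n\Phi(x,y)-C\Delta_n}\le P_x(\tau_y\le t)\le t^Ce^{-n\Phi(x,y)+C\Delta_n}.
\]
\end{lemma}

\begin{proof}
The lower bound follows from \eqref{short} and Theorem \ref{thm:local}. After hitting $y$, the process stays there for time $2/n$ with probability at least $c$. So
\[
P_x(\tau_y\le t)\le Cn\int_{1/n}^{t+2/n}P_x(Y(s)=y)\,ds.
\]
For $s\le t_n$, Theorem \ref{thm:local} bounds the integrand. For larger $s$, split $[0,s]$ into $k\le s$ equal steps with length in $[t_n,2t_n]$, and let $P$ be the transition matrix of one step. Write $P=\sum_iP_i$, by assigning each entry to an index that attains the minimum in \eqref{kernel}.

Expand $P^k$ as a sum of words in the $P_i$. Cut each word after the last occurrence of its first letter, and repeat with the remainder. This yields at most $l$ subwords, each beginning and ending with the same letter. So $P^k$ is bounded entrywise by a sum of at most $l(lk)^l$ products, each of at most $l$ factors of the form $P_i$ or $P_iP^jP_i$. As $P^j$ is stochastic and $\#\bS_n\le(n+1)^d$,
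\[
P_iP^jP_i(x,y)\le\sum_{x'}P_i(x,x')\max_{y'}P_i(y',y)\le e^{-n\Phi(x,\nu_i)-n\Phi(\nu_i,y)+C\Delta_n}.
\]
The same bound holds for $P_i$. The triangle inequality now gives $P^k(x,y)\le k^le^{-n\Phi(x,y)+C\Delta_n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inv}]
Let $\sigma\ge1$ be the first time the chain $X_k=Y(kt_n)$ is in $\{\nu^{(n)}_1,\dots,\nu_l^{(n)}\}$. By \eqref{kernel} and the first assertion of Lemma \ref{le:time}, $P_x(\sigma>k)\le\exp(-ke^{-C\Delta_n})$. Let
\[
G_i(y)=\sum_{k\ge1}P_{\nu_i^{(n)}}(X_k=y,\ \sigma\ge k).
\]
The first term is bounded below by \eqref{kernel}. The terms with $k\le e^{C'\Delta_n}$ are bounded above by Lemma \ref{le:hit}. For $C'$ large, the others add up to at most $e^{-n\max\Phi}$. Thus $G_i(y)=\exp(-n\Phi(\nu_i,y)+O(\Delta_n))$.

The cycle formula reads $\mu^{(n)}(y)=\sum_i\mu^{(n)}(\nu_i^{(n)})G_i(y)$. In particular, the numbers $\mu^{(n)}(\nu_i^{(n)})$ are invariant for the stochastic matrix $(G_i(\nu_j^{(n)}))$. By the Markov chain tree theorem \cite[Chapter 6, Lemma 3.1]{FW}, they are proportional to the sums, over spanning trees directed towards $i$, of the products of the transition probabilities along the edges. These sums are $\exp(-nJ_i+O(\Delta_n))$. Hence $\mu^{(n)}(y)=c_n\exp(-nJ(y)+O(\Delta_n))$. Since $0\le\min_{\bS_n}J=O(n^{-1}\ln n)$, summation over $y$ gives $\ln c_n=O(\Delta_n)$.
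\end{proof}

\begin{remark}
The order $\ln n$ cannot be lowered. If $J(\nu_i)=0$, then \eqref{quad} gives $nJ(y)\le C$ at each of the at least $cn^{(d-1)/2}$ points of $\bS_n$ within $n^{-1/2}$ of $\nu_i$. One of them has probability at most $Cn^{-(d-1)/2}$. The same argument, with $x=\nu_i^{(n)}$ and $t=1$, applies to Theorem \ref{thm:local}.
\end{remark}

The metastability estimate comes next. For $F\subset\bS_n$, let $\tau_F$ be the hitting time of $F$ and $\Phi(x,F)=\min_{y\in F}\Phi(x,y)$.

\begin{theorem}\label{thm:exit}
Let $\nu$ be an equilibrium and let $F\subset\bS_n$ be nonempty. Suppose that $\Phi(x,\nu)\wedge\Phi(x,F)\le\Delta_n/n$ for all $x\in\bS_n$, and put $U=\Phi(\nu,F)$. Then, for all $x\in\bS_n$ and $t>0$,
\begin{align*}
P_x(\tau_F>t)&\le\exp\bigl(1-te^{-nU-C\Delta_n}\bigr),\\
P_x(\tau_F\le t)&\le e^{C\Delta_n}\bigl(e^{-n\Phi(x,F)}+te^{-nU}\bigr),
\end{align*}
where $C$ does not depend on $\nu$ or $F$. If $n\Phi(x,F)\ge C\Delta_n+2$, then, for each fixed $m\in\mathbb N$,
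\[
\ln E_x\tau_F^m=mnU+O(\Delta_n).
\]
\end{theorem}

The hypothesis holds for $F=\bS_n\setminus D$ whenever $D$ lies in the domain of attraction of $\nu$. Unlike in \cite[Theorem 3.2]{Puh}, $D$ may be the whole of that domain. Transitions between stable equilibria are covered as well, as the last result shows.

In \cite{Puh}, a two--class network is found numerically to have two stable equilibria and one unstable equilibrium, and relations between their quasipotentials are conjectured. The conjectured relations hold for every network with that phase portrait.

\begin{theorem}
Suppose that $\nu_1,\nu_2,\nu_3$ are the only equilibria, and that $\nu_1$ and $\nu_3$ are asymptotically stable. Then $\Phi(\nu_2,\nu_1)=\Phi(\nu_2,\nu_3)=0$,
\[
\Phi(\nu_1,\nu_3)=\Phi(\nu_1,\nu_2)>0,\qquad\Phi(\nu_3,\nu_1)=\Phi(\nu_3,\nu_2)>0,
\]
and the mean passage time from $\nu_1^{(n)}$ to $\nu_3^{(n)}$ is $\exp(n\Phi(\nu_1,\nu_2)+O(\Delta_n))$.
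\end{theorem}

\begin{proof}
By Lemma \ref{le:lyap}, $\int_0^\infty|V(\by)|^2ds<\infty$ along each fluid trajectory, so it converges to an equilibrium. Thus the domains of attraction $D_1,D_2,D_3$ partition $\bS$, and $D_1$ and $D_3$ are open. As $\bS$ is connected, the relative boundary of $D_1$ is nonempty, and it lies in $D_2$. The closure of $D_1$ is forward invariant, so it contains $\nu_2$. By continuity of $\Phi$, $\Phi(\nu_2,\nu_1)=0$. Likewise $\Phi(\nu_2,\nu_3)=0$.

A trajectory from $\nu_1$ to $\nu_3$ must meet $D_2$, where $\Phi(\cdot,\nu_2)=0$. Hence $\Phi(\nu_1,\nu_2)\le\Phi(\nu_1,\nu_3)$, and the triangle inequality gives the reverse. If this value were zero, there would be loops through $\nu_1$ and $\nu_2$ of arbitrarily small cost, and so with arbitrarily small $\int|V|^2ds$. This is impossible: by \eqref{young}, a trajectory of cost at most $1$ needs a time bounded away from zero to cross a fixed annulus about $\nu_1$ on which $V\ne0$. The same reasoning applies with $\nu_1$ and $\nu_3$ interchanged.

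The last claim is Theorem \ref{thm:exit} with $\nu=\nu_1$ and $F=\{\nu_3^{(n)}\}$. Its hypothesis holds because $\Phi(\nu_3,F)=O(n^{-2})$, by \eqref{quad}.
\end{proof}

\appendix
\section{Proof of Theorem \ref{thm:exit}}

By hypothesis, $\Phi(x,F)\le U+\Delta_n/n$ for every $x$. By Lemma \ref{le:hit}, from any state the set $F$ is hit within time $t_n$ with probability at least $e^{-nU-C\Delta_n}$. The Markov property gives the first inequality.

Let $\nu^{(n)}$ be a point of $\bS_n$ nearest to $\nu$, and let $F'=F\cup\{\nu^{(n)}\}$. From any state, $F'$ is hit within time $t_n$ with probability at least $e^{-C\Delta_n}$. Since $U$ is bounded, there is $t^*=e^{O(\Delta_n)}$, $t^*\ge t_n$, such that $P_x(\tau_{F'}>t^*)\le e^{-nU}$ for all $x$. Summing the upper bound of Lemma \ref{le:hit} over $F$ gives
\[
P_x(\tau_F\le2t^*)\le e^{-n\Phi(x,F)+C\Delta_n}.
\]
Suppose that $kt^*<\tau_F\le(k+1)t^*$, where $k\ge1$. Then either $F'$ is avoided during $[(k-1)t^*,kt^*]$, or $F$ is hit within time $2t^*$ of the first visit to $\nu^{(n)}$ in that interval. By the strong Markov property, this has probability at most $e^{-nU+C\Delta_n}$. Summing over $1\le k\le t$ and adding $P_x(\tau_F\le t^*)$ gives the second inequality.

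By the first inequality, $E_x\tau_F^m\le e\,m!\,e^{m(nU+C\Delta_n)}$. If $n\Phi(x,F)\ge C\Delta_n+2$, the second gives
\[
P_x\bigl(\tau_F\le e^{nU-C\Delta_n-2}\bigr)\le2e^{-2}<1/2,
\]
which yields the matching lower bound on the moments.\qed

\end{document}
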